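\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ttm}{Theorem}
\newtheorem{quest}{Question}

\newcommand{\slk}{\operatorname{sl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\restate}[2]{\medskip\noindent{\bf Lemma~\ref{#1}.} {\sl #2}\medskip}

\begin{document}

\title{Bennequin sharp knot types in tight contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a knot type attaining the Bennequin bound need not have any strongly quasipositive representative, even in a Stein fillable hyperbolic homology sphere. Among irreducible tight contact manifolds with torsion Euler class, we characterize those in which such knot types exist.
\end{abstract}

\section{Introduction}

The Bennequin inequality \cite{Be,El} bounds the self-linking number of a transverse link in a tight contact manifold by minus the Euler characteristic of a Seifert surface. Call a link type \emph{sharp} if one of its transverse representatives attains this bound. The basic examples are the strongly quasipositive links. They are defined using braids, but by work of Baader and Ishikawa \cite{BI} in $S^3$, and of Hayden \cite{Ha} in general, they are exactly the boundaries of ribbons of Legendrian graphs.

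Is every sharp link type strongly quasipositive? For the standard $S^3$ this was a long-standing conjecture, which Iida and Suzuki \cite{IS} have recently proved. In other contact manifolds the relation between the two notions has been studied by Ito and Kawamuro \cite{IK} and by Hayden \cite{Ha}. For fibered links, Etnyre and Van Horn-Morris \cite{EV} showed that Giroux torsion is the only obstruction. This leaves the question for general link types in tight manifolds without Giroux torsion, a class which includes all Stein fillable manifolds \cite{Ga}. We show that the answer is no.

\begin{ttm}
Each of the following contact manifolds contains infinitely many knot types that are sharp but not strongly quasipositive:
\begin{enumerate}
\item the torus $T^3$ with any tight contact structure, including the Stein fillable one;
\item the hyperbolic homology sphere obtained by $(1/n_1,1/n_2,1/n_3)$ surgery on the Borromean rings, for all sufficiently large $n_1,n_2,n_3$, with a suitable Stein fillable contact structure.
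\end{enumerate}
In a tight lens space, on the other hand, every sharp link type is strongly quasipositive.
\end{ttm}

These are statements about smooth knot types. No representative of our knots is a strongly quasipositive braid in any open book supporting the contact structure.

Both halves of the theorem come from one criterion, Theorem~\ref{main}. Iida and Suzuki simplify a Seifert surface by replacing the contact structure inside certain solid tori, using a relation of Honda, Kazez and Mati\'c \cite{HKM2} to keep it tight. On $S^3$ the new structure is then isotopic to the old one. On other manifolds it need not be, and our main point is that this failure is always detected by a knot. Given such a solid torus, we build a sharp surface that determines the contact structure outside it. We then enlarge the surface until every minimal genus Seifert surface of its boundary contains a copy of the original one.

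Section~\ref{basic} collects the facts about surfaces that we need. In Section~\ref{sec:main} we prove the criterion and the theorem above, assuming three lemmas. Two of them concern contact structures and are proved in Section~\ref{tori}. The third concerns Seifert surfaces and is proved in Section~\ref{seifert}. We close with some questions.

\section{Surfaces in contact manifolds}\label{basic}

Throughout, $M$ is a closed, connected, oriented three manifold, and contact structures are positive and cooriented. A \emph{Seifert surface} is a compact oriented embedded surface without closed components. Isotopies of surfaces are smooth and may move the boundary.

If $\xi$ is tight and $\Sigma$ is a Seifert surface with positively transverse boundary, then \cite{El}
\begin{equation}\label{benn}
\slk(\partial\Sigma,\Sigma)\le-\chi(\Sigma).
\end{equation}
We call $\Sigma$ \emph{sharp} if equality holds. When the Euler class $e(\xi)$ is torsion, the self-linking number does not depend on the surface. In that case a sharp surface maximizes $\chi$ among all Seifert surfaces of its link type.

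We use convex surface theory as developed in \cite{Gi,Ho}. Let $\beta$ be the restriction of a contact form to $\Sigma$. Then $\Sigma$ is convex exactly when some function $u$ satisfies
\begin{equation}\label{convex}
u\,d\beta+\beta\wedge du>0.
\end{equation}
The contact structure near $\Sigma$ is then $\ker(u\,dz+\beta)$. The dividing set is $\{u=0\}$, and $R_\pm=\{\pm u\ge0\}$. Where $u>0$, condition \eqref{convex} says that $d(\beta/u)>0$. We freely use Giroux's flexibility theorem, the Legendrian realization principle, and the uniqueness of a tight structure on a ball with given boundary \cite{El}.

A \emph{ribbon} is a Seifert surface with positively transverse boundary on which $d\alpha>0$ for some contact form $\alpha$. Ribbons are sharp. Up to isotopy they are the same as ribbons of Legendrian graphs; see \cite[Lemma 3.1]{Ha} and \cite[Section 2]{IS}. The reader may take the following theorem as a definition.

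\begin{thm}[Hayden \cite{Ha}]
A link type is strongly quasipositive with respect to an open book supporting $\xi$ if and only if it contains the boundary of a ribbon in $(M,\xi)$.
\end{thm}

A ribbon $\Sigma$ has a \emph{standard neighborhood} $N(\Sigma)\cong\Sigma\times[-1,1]$. This is tight and has convex boundary, with dividing set parallel to $\partial\Sigma$. Attaching a contact $1$--handle to $N(\Sigma)$ along a Legendrian arc amounts to attaching a band to the ribbon along that arc.

This band can be attached to any surface with positively transverse boundary, and we call it a \emph{Legendrian band}. It adds one positive hyperbolic point to the characteristic foliation, so it raises $\slk$ by one and lowers $\chi$ by one. Thus attaching Legendrian bands preserves sharpness. By Legendrian approximation, the core of the band can be taken in any smooth isotopy class of arcs.

A \emph{contact $2$--handle} is an invariant neighborhood of a convex disk with a single dividing arc, attached along a Legendrian curve that meets the dividing set twice. The existence of partial open books can be stated as follows.

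\begin{thm}[Honda--Kazez--Mati\'c \cite{HKM1}; see also \cite{Oz}]\label{handles}
A compact connected contact three manifold with nonempty convex boundary is obtained from a standard neighborhood of a connected ribbon by attaching contact $2$--handles along disjoint curves.
\end{thm}

We also need two standard properties of ribbons.

\begin{lem}\label{ribbons}
\begin{enumerate}
\item Let $\Sigma$ be a ribbon for both $\xi$ and $\xi'$, with $\xi'$ tight. Let $Z\subset(M,\xi)$ be obtained from $N(\Sigma)$ by attaching contact $2$--handles. Then $\xi'$ is isotopic to a structure that equals $\xi$ near $Z$.
\item If a ribbon $F$ is obtained from a surface $\Sigma_0$ and some disks by attaching bands, then $\Sigma_0$ is isotopic to a ribbon.
\end{enumerate}
\end{lem}

\begin{proof}
In a tight manifold, a convex disk whose Legendrian boundary meets the dividing set twice has a single dividing arc. By flexibility, the contact structure near such a disk is determined up to isotopy. A standard neighborhood is cut into balls by such disks, so it carries a unique tight structure with given boundary foliation.

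For (1), isotope a standard neighborhood for $\xi'$ onto $N(\Sigma)$, match the boundary foliations, and apply this uniqueness. Then apply the observation about disks to the cores of the $2$--handles.

For (2), build a Liouville form $\lambda$ on $F$ handle by handle, so that a slightly shrunken copy of $\Sigma_0$ is a Liouville subdomain. By uniqueness, $N(F)$ is contactomorphic to a standard neighborhood of $F\times\{0\}$ in $(F\times\R,\ker(dz+\lambda))$, by a map that respects $F$ up to isotopy. The image of the subdomain is the required ribbon.
\end{proof}

Finally, an $S^1$--invariant contact form on $S\times S^1$ can be written as $f\,d\theta+\lambda$, where $f$ is a function and $\lambda$ is a $1$--form on the surface $S$. Each $S\times\{\theta\}$ is convex with dividing set $\{f=0\}$, which we call the dividing set of the structure.

\begin{lem}[Lutz \cite{Lu}, Giroux \cite{Gi}]\label{lutz}
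Two invariant contact structures on $S\times S^1$ that agree near the boundary are equivariantly isotopic rel boundary if their dividing sets are isotopic rel boundary, with matching signs. If $S$ is a disk and the dividing set is a nonempty system of chords, then any other system of disjoint chords with the same endpoints is the dividing set of an invariant structure with the same boundary germ.
\end{lem}

As in the Legendrian realization principle, the invariant structure can be chosen so that a given nonisolating graph in $S\times\{0\}$ is Legendrian.

\section{Sharp knot types}\label{sec:main}

A \emph{three-chord torus} in $(M,\xi)$ is an embedded solid torus $N=D\times S^1$ on which $\xi$ is invariant, with dividing set three parallel chords transverse to $\partial D$. Number their endpoints cyclically so that the chords are
$$\Gamma_0=16\,|\,25\,|\,34.$$
There are four other systems of disjoint chords with these endpoints:
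$$\Gamma_1=12\,|\,36\,|\,45,\quad \Gamma_2=14\,|\,23\,|\,56,\quad
\Gamma_3=12\,|\,34\,|\,56,\quad \Gamma_4=16\,|\,23\,|\,45.$$
Let $\delta\subset D$ be an arc separating $1,2,3$ from $4,5,6$. It must cross all three chords of $\Gamma_0$, while each of the other systems can be drawn to meet $\delta$ once.

Put $\xi_0=\xi$. For $1\le i\le4$, let $\xi_i$ equal $\xi$ outside $N$ and be invariant with dividing set $\Gamma_i$ on $N$. We call $\xi_1,\dots,\xi_4$ the \emph{replacements} of $\xi$ along $N$. They are well defined up to isotopy by Lemma~\ref{lutz}. Our main result is the following.

\begin{thm}\label{main}
Let $(M,\xi)$ be tight, and consider these statements.
\begin{enumerate}
\item Every sharp knot type is strongly quasipositive.
\item Every sharp link type is strongly quasipositive.
\item Every sharp surface is isotopic to a ribbon.
\item Along every three-chord torus, some replacement of $\xi$ is isotopic to $\xi$.
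\end{enumerate}
Then $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$. If $M$ is irreducible and $e(\xi)$ is torsion, then the four statements are equivalent, and when they fail there are infinitely many knot types violating $(1)$.
\end{thm}

The proof rests on three lemmas. The first is the argument of \cite{IS}, carried out in a general manifold.

\begin{lem}\label{eliminate}
If $(M,\xi)$ is tight and satisfies $(4)$, then every sharp surface is isotopic to a ribbon.
\end{lem}

\begin{lem}\label{rigid}
Let $N$ be a three-chord torus in a tight manifold $(M,\xi)$. There is a connected sharp surface $\Sigma_0$ with $\chi(\Sigma_0)<0$ such that, if $\Sigma_0$ is isotopic to a ribbon, then some replacement along $N$ is isotopic to $\xi$.
\end{lem}

\begin{lem}\label{knot}
Let $(M,\xi)$ be tight and irreducible with $e(\xi)$ torsion, and let $\Sigma_0$ be a connected sharp surface with $\chi(\Sigma_0)<0$. There are sharp knots $K$ of arbitrarily large genus such that every minimal genus Seifert surface of $K$ is isotopic to a surface obtained from $\Sigma_0$ and a disk by attaching bands.
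\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{eliminate} gives $(4)\Rightarrow(3)$, and $(3)\Rightarrow(2)\Rightarrow(1)$ is clear.

Now let $M$ be irreducible with $e(\xi)$ torsion, and suppose that (4) fails for $N$. The surface $\Sigma_0$ of Lemma~\ref{rigid} is then not isotopic to a ribbon. Let $K$ be any of the knots given by Lemma~\ref{knot}. A ribbon bounded by a representative of $K$ would be sharp, and hence of minimal genus. Up to isotopy it would therefore be obtained from $\Sigma_0$ and a disk by attaching bands, contradicting Lemma~\ref{ribbons}(2). So $K$ violates (1), and its genus can be arbitrarily large.
\end{proof}

To decide whether (4) holds we use the contact invariant $c(\xi)\in\widehat{HF}(-M;\Z/2)$ of \cite{OS}. It depends only on the isotopy class of $\xi$ (see \cite{HKM1}, and \cite{JTZ} for naturality). It vanishes for overtwisted structures and is nonzero for Stein fillable ones.

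\begin{thm}[Honda--Kazez--Mati\'c \cite{HKM2}]\label{relation}
For every three-chord torus,
$$c(\xi_0)=c(\xi_1)+c(\xi_2).$$
\end{thm}

This is the relation among the three sutured invariants on $N$ from \cite[Section 7]{HKM2}, carried to $M$ by the gluing map of \cite[Theorem 1.1]{HKM2}. It is used in the same way in \cite{IS}.

\begin{cor}\label{positive}
Suppose that $c(\xi)$ is not in the linear span of the invariants of the contact structures on $M$ that are not isotopic to $\xi$. Then every sharp surface in $(M,\xi)$ is isotopic to a ribbon. This applies to every tight lens space.
\end{cor}

\begin{proof}
The hypothesis gives $c(\xi)\ne0$, so $\xi$ is tight. By Theorem~\ref{relation}, one of $\xi_1,\xi_2$ is always isotopic to $\xi$, so (4) holds. The tight structures on a lens space are Stein fillable and have pairwise distinct spin$^c$ structures \cite{Gi2,Ho}, so their invariants are linearly independent.
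\end{proof}

It remains to find manifolds in which (4) fails.

\begin{proof}[Proof of the theorem in the introduction]
Lens spaces are covered by Corollary~\ref{positive}. The other manifolds in the statement are irreducible and have $e(\xi)=0$. So in each of them it suffices to find a three-chord torus violating (4).

\smallskip
\emph{The three-torus.} By \cite{Ka,Gi2}, every tight structure on $T^3$ is contactomorphic to exactly one of
$$\eta_n=\ker(\cos nt\,dz+\sin nt\,d\theta),\qquad n\ge1.$$
Take $\xi_0=\eta_n$. It is invariant in $\theta$, and its dividing set on the $(t,z)$--torus $T^2$ consists of $2n$ parallel curves. Let $\delta\subset T^2$ be an embedded straight segment crossing the dividing set three times, and let $D$ be a thin neighborhood of $\delta$. Then $N=D\times S^1$ is a three-chord torus, and all its replacements are invariant on $T^2\times S^1$.

The chords $\Gamma_0$ cut $D$ into two regions of each sign, while $\Gamma_3$ and $\Gamma_4$ cut it into three regions of one sign and one of the other. Hence $e(\xi_3)$ and $e(\xi_4)$ evaluate to $\chi(R_+)-\chi(R_-)=\pm2$ on $T^2$. The Euler class of a tight structure vanishes on every torus \cite{El}, so $\xi_3$ and $\xi_4$ are overtwisted.

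If $n\ge2$, then $\delta$ crosses three different curves, and passing to $\Gamma_1$ or $\Gamma_2$ joins them into one. Thus $\xi_1$ and $\xi_2$ are contactomorphic to $\eta_{n-1}$, and (4) fails.

If $n=1$, the dividing set outside $D$ joins the endpoints in the pairs $14$, $25$, $36$. Filling in $\Gamma_1$ or $\Gamma_2$ gives two curves. One of these crosses the original dividing curve through $2$ and $5$ exactly once, so the two curves are essential and parallel. By Lemma~\ref{lutz}, $\xi_1$ and $\xi_2$ are contactomorphic to $\eta_1$, and so are Stein fillable. All three terms in Theorem~\ref{relation} are therefore nonzero. It follows that $c(\xi_0)$ differs from both $c(\xi_1)$ and $c(\xi_2)$, and again (4) fails.

\smallskip
\emph{Homology spheres.} Keep $n=1$, and identify the oriented manifold $T^3$ with zero surgery on the Borromean rings. Let $\Lambda\subset T^3$ consist of one meridian of each ring. Surgery on $\Lambda$ with framings $-n_1,-n_2,-n_3$ gives the manifold $M$ obtained by $(1/n_1,1/n_2,1/n_3)$ surgery on the rings. This is a homology sphere, and it is hyperbolic when the $n_j$ are large \cite{Th}.

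Isotope $\Lambda$ off $N$ and make it Legendrian in the complement of $N$. It is then Legendrian for all five structures. For $i=3,4$, the link type of $\Lambda$ also has a $\xi_i$--Legendrian representative that misses an overtwisted disk. Smoothly isotopic Legendrian links become Legendrian isotopic after enough stabilizations \cite{FT,DG}. So, after stabilizing $\Lambda$, we may assume that its complement is overtwisted for both $\xi_3$ and $\xi_4$. Further stabilizations preserve this property. In this way Legendrian surgery on $\Lambda$ realizes all sufficiently large $n_1,n_2,n_3$.

Let $\xi_i'$ be the result of this surgery on $\xi_i$. Then $N$ is a three-chord torus in $(M,\xi_0')$ with replacements $\xi_1',\dots,\xi_4'$. The structures $\xi_3'$ and $\xi_4'$ are overtwisted, while $\xi_0',\xi_1',\xi_2'$ are Stein fillable \cite{El2}. As before, Theorem~\ref{relation} shows that $c(\xi_0')$ differs from $c(\xi_1')$ and $c(\xi_2')$. Thus no replacement is isotopic to $\xi_0'$.
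\end{proof}

\section{Ribbons and three-chord tori}\label{tori}

In this section we prove the two contact geometric lemmas. The normal form, the folding step and the replacement step in the first proof are all due to Iida and Suzuki \cite{IS}. Hypothesis (4) takes the place of their appeal to Floer homology and to the uniqueness of the tight structure on $S^3$.

\restate{eliminate}{If $(M,\xi)$ is tight and satisfies $(4)$, then every sharp surface is isotopic to a ribbon.}

\begin{proof}
The following normal form is proved in \cite[Section 2]{IS}, building on \cite{EV}. A sharp surface $\Sigma$ in a tight manifold can be isotoped to a convex surface whose negative region consists of a collar of $\partial\Sigma$ and finitely many interior annuli, none of whose cores bounds a disk in $\Sigma$.

If there are no interior annuli, then a slightly shrunken copy of $R_+$ is a ribbon isotopic to $\Sigma$. So we must remove these annuli. All the modifications below take place in a thin neighborhood of one component of $\Sigma$, so we may assume that $\Sigma$ is connected.

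Call an interior negative annulus $B$ \emph{removable} if each component of $R_+$ adjacent to $B$ has a boundary curve not contained in $\partial B$. Given such a $B$, identify a neighborhood of it with $A=[-\pi/4,9\pi/4]\times S^1$, so that $B=[\pi/2,3\pi/2]\times S^1$. On $A$ put
$$u=\cos t,\qquad \beta=\sin t\,d\theta.$$
This pair extends to a solution of \eqref{convex} on $\Sigma$ that has the given dividing set and is unchanged near $\partial\Sigma$. Indeed, on each adjacent component of $R_+\setminus A$ we must extend $\beta/u$ to a form with positive differential. The only obstruction comes from Stokes' theorem, and it vanishes because the integral of $\beta/u$ tends to $+\infty$ as one approaches the remaining dividing curves.

By flexibility we may now assume that $\xi=\ker(\cos t\,dz+\sin t\,d\theta)$ near $A$. After rounding corners, $A\times[-\epsilon,\epsilon]$ is a three-chord torus, with chords $t=0,\pi,2\pi$. It meets $\Sigma$ in $A=\delta\times S^1$.

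Let $\xi_i$ be a replacement isotopic to $\xi$, chosen so that $\Gamma_i$ meets $\delta$ once. Its contact form restricts on $A$ to $f(t)\,d\theta+g(t)\,dt$, where $f=\sin t$ near the ends and $f$ has a single, simple zero. Choose $u'(t)>0$, equal to $\cos t$ near the ends, so that $f/u'$ has positive derivative. Extended by $u$, this function satisfies \eqref{convex} for $\xi_i$. Thus $\Sigma$ is convex for $\xi_i$, with the same negative region except that $B$ has disappeared. An isotopy carrying $\xi_i$ to $\xi$ gives an isotopic surface in $(M,\xi)$ with one less interior annulus.

It remains to arrange that a removable annulus is always available. Suppose a component $Q$ of $R_+$ has a single boundary curve, lying on an interior annulus. Then $Q$ is not a disk, so it contains a nonseparating curve. Folding along this curve \cite[Section 5.3]{Ho} creates a new negative annulus and leaves $Q$ connected, with three boundary curves. Do this once for each such $Q$.

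Now, if $R_+$ is disconnected, each of its components has at least two boundary curves. An annulus joining two different components is therefore removable, and the merged component again has at least two boundary curves. Once $R_+$ is connected, every interior annulus is removable, since $R_+$ meets the boundary collar.
\end{proof}

\restate{rigid}{Let $N$ be a three-chord torus in a tight manifold $(M,\xi)$. There is a connected sharp surface $\Sigma_0$ with $\chi(\Sigma_0)<0$ such that, if $\Sigma_0$ is isotopic to a ribbon, then some replacement along $N$ is isotopic to $\xi$.}

\begin{proof}
We construct $\Sigma_0$ as a ribbon for $\xi_1$, and then check that it is sharp for $\xi_0$.

Identify $D$ with $D\times\{0\}$. By Lemma~\ref{lutz}, we may shrink $D$ slightly and change the product structure without changing the isotopy classes of the $\xi_i$. So we may assume that $\partial D$ is Legendrian, and that $\delta$ is Legendrian for $\xi_1$ and meets $\Gamma_1$ once. Choose a disk $D_0\subset\operatorname{int}D$, with complement a thin collar, such that all the $\xi_i$ agree outside $D_0\times S^1$. The torus $\partial N$ is convex. Its dividing set may be taken to be any six fibers alternating with the fibers over the points $1,\dots,6$, and we choose it to contain the fibers over $\partial\delta$.

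Write $\delta=\beta_1\cup\delta_0\cup\beta_2$, where $\beta_1$ and $\beta_2$ are short end segments disjoint from $D_0$, and put $A=\delta_0\times S^1$. The contact form of $\xi_1$ restricts on $A$ to $f\,d\theta$, where $f$ has a single, simple zero. After rescaling the form, $f$ has nonvanishing derivative. So $A$, suitably oriented, is a ribbon for $\xi_1$.

Let $E=M\setminus\operatorname{int}N$. By Theorem~\ref{handles}, $E$ is obtained from $N(P)$, for a connected ribbon $P$, by attaching contact $2$--handles. Every dividing curve of $\partial E$ contains an arc of the dividing set of $\partial N(P)$. By flexibility we may position the decomposition so that the endpoints of $\delta$ lie on such arcs. Neighborhoods $N(\beta_1)$ and $N(\beta_2)$ of the end segments are then contact $1$--handles joining $N(P)$ to $N(A)$.

Let $\Sigma_0$ be the union of $P$, $A$ and the two corresponding Legendrian bands. It is a connected ribbon for $\xi_1$, with $\chi(\Sigma_0)=\chi(P)-2<0$. Moreover
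$$Z=E\cup N(\beta_1)\cup N(A)\cup N(\beta_2)\subset(M,\xi_1)$$
is obtained from $N(\Sigma_0)$ by attaching contact $2$--handles, and $Z$ contains $E\cup\delta$.

The boundary of $\Sigma_0$ misses $D_0\times S^1$, so it is positively transverse to $\xi_0$ as well. The surface meets $D_0\times S^1$ in the annulus $A_0=(\delta\cap D_0)\times S^1$. Choose a nowhere zero $S^1$--invariant section of $\xi_1$ over $A_0$. It extends to a nowhere zero section over $\Sigma_0$, because $H^2(\Sigma_0,A_0)=0$. Since $\delta\cap D_0$ is an interval, its values along $\partial A_0$ also extend to a nowhere zero invariant section of $\xi_0$ over $A_0$. We obtain trivializations of $\xi_0$ and $\xi_1$ over $\Sigma_0$ that agree along $\partial\Sigma_0$. The two self-linking numbers are therefore equal, and $\Sigma_0$ is sharp for $\xi_0$.

Now suppose that $\Sigma_0$ is isotopic to a ribbon for $\xi_0$. Then $\Sigma_0$ itself is a ribbon for some $\xi'$ isotopic to $\xi_0$. By Lemma~\ref{ribbons}(1) we may assume that $\xi'=\xi_1$ near $Z$. In particular, $\xi'$ agrees with every $\xi_i$ near $E$.

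Near the Legendrian graph $\partial D\cup\delta$, the field $\partial_\theta$ is a contact vector field for $\xi'$ transverse to $D$. Each of the two halves into which $\delta$ cuts $D$ has Legendrian boundary with twisting $-2$. We may therefore perturb the two halves, fixing the graph, so that $D$ becomes convex for $\xi'$ and its dividing set is unchanged along the graph. This dividing set has endpoints $1,\dots,6$ and meets $\delta$ once. It has no closed components, because $\xi'$ is tight. Hence it is isotopic to $\Gamma_i$ for some $i\in\{1,2,3,4\}$.

By flexibility we may isotope $\xi'$ inside $N$ so that it agrees with $\xi_i$ near $D$. What remains of $N$ is a ball. Both structures are tight there: $\xi'$ by assumption, and $\xi_i$ because its lift to $D\times\R$ is tight by Giroux's criterion. Thus $\xi'$, and with it $\xi_0$, is isotopic to $\xi_i$.
\end{proof}

\section{Seifert surfaces of minimal genus}\label{seifert}

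The link $\partial\Sigma_0$ may have minimal Seifert surfaces other than $\Sigma_0$, and some of them may be ribbons. In this section we exclude them by attaching knotted bands.

We use two elementary remarks repeatedly. First, a Seifert surface of maximal Euler characteristic is incompressible in the complement of its boundary. Second, suppose a disk in the interior of a Seifert surface is replaced by another disk with the same boundary, so that the surface stays embedded. Such a \emph{disk swap} does not change the isotopy class of the surface, since both surfaces shrink onto a neighborhood of a common spine.

\restate{knot}{Let $(M,\xi)$ be tight and irreducible with $e(\xi)$ torsion, and let $\Sigma_0$ be a connected sharp surface with $\chi(\Sigma_0)<0$. There are sharp knots $K$ of arbitrarily large genus such that every minimal genus Seifert surface of $K$ is isotopic to a surface obtained from $\Sigma_0$ and a disk by attaching bands.}

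\begin{proof}
\emph{The knot.} Let $\Sigma^+$ be $\Sigma_0$ with a collar added, and let $H_0=\Sigma^+\times[-1,1]$ be a product neighborhood. Choose a Heegaard splitting $M=H\cup H'$, of genus $g$ as large as we like, in which $H$ is obtained from $H_0$ by attaching $1$--handles. Regard $H'$ as a regular neighborhood of $\Delta\cup a_1\cup\dots\cup a_g$, where $\Delta$ is a small sharp disk and the $a_j$ are arcs with endpoints on $\partial\Delta$. The exterior of the graph
$$G=\partial\Delta\cup a_1\cup\dots\cup a_g$$
is $H$ with one more $1$--handle. So it too is obtained from $H_0$ by attaching $1$--handles.

Choose two further arcs from $\partial\Sigma_0$ to $\partial\Delta$. Then choose more arcs, with endpoints on $\partial\Sigma_0\cup\partial\Delta$, until attaching oriented bands along all the arcs $a_1,\dots,a_b$ gives a surface with connected boundary. This is possible because a band joining two different boundary components lowers their number. No band separates the resulting surface, and its Euler characteristic is $\chi_*=\chi(\Sigma_0)+1-b$.

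By \cite{MMS} there is a nontrivial knot $J\subset S^3$ whose exterior has a Heegaard splitting of distance greater than $2-\chi_*$. By \cite{Sc}, a connected, properly embedded, orientable, incompressible surface $Q$ that is not boundary parallel bounds this distance above by $2-\chi(Q)$. So the exterior of $J$ contains no such surface with $\chi(Q)\ge\chi_*$.

Let $W_j$ be a thin tube around $a_j$. Attach to $\Sigma_0\cup\Delta$ a Legendrian band running through each $W_j$, with its core tied in the knot $J$. The result is a sharp surface $\Sigma$ with $\chi(\Sigma)=\chi_*$, and we put $K=\partial\Sigma$. Being sharp, $\Sigma$ has minimal genus, and this genus tends to infinity with $g$.

Let $V_j\subset W_j$ be a thinner tube around the $j$th band. The closure $X_j$ of $W_j\setminus V_j$ is a copy of the exterior of $J$. Let $D_j$ be a cross-sectional disk of $V_j$. It meets $K$ in two points, and its boundary $m_j$ lies on $\partial X_j$.

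We claim that $\partial X_j$ is incompressible in $M\setminus K$. It is incompressible in $X_j$, and for homological reasons only the slope $m_j$ can bound a disk on the other side. Suppose that $m_j$ bounds a disk missing $K$. Since $\Sigma$ is incompressible, this disk can be chosen to miss $\Sigma$. Together with $D_j$ it forms a singular sphere, which has intersection number $\pm1$ with a closed curve on $\Sigma$ running once over the $j$th band. This is impossible because $\pi_2(M)=0$, and the claim follows.

Now let $F$ be any minimal genus Seifert surface of $K$, so that $\chi(F)=\chi_*$.

\smallskip
\emph{The surface $F$ contains the bands.} Using isotopies and disk swaps, minimize the intersection of $F$ with the tori $\partial X_j$. The intersection curves are then essential both on $F$ and on the tori. So each component of $F\cap X_j$ is incompressible and has Euler characteristic at least $\chi_*$. By the choice of $J$ it is a boundary parallel annulus, contradicting minimality. Hence $F$ misses every $X_j$.

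It follows that $F\cap D_j$ consists of an arc joining the two points of $K\cap D_j$, together with closed curves. Remove the curves that do not enclose the arc by disk swaps. Then isotope $F$ so that near the arc it coincides with a short piece of the $j$th band of $\Sigma$. Deleting these pieces from $F$ gives a Seifert surface $F'$ for a link isotopic to $\partial\Sigma_0\cup\partial\Delta$, with
$$\chi(F')=\chi_*+b=\chi(\Sigma_0\cup\Delta).$$
This value is maximal because $\Sigma_0\cup\Delta$ is sharp, so $F'$ is incompressible.

If a closed curve remained in $F\cap D_j$, an innermost one would bound a disk in $D_j$ whose interior misses $F'$. It would then bound a disk in $F'$, making $m_j$ null-homotopic in $M\setminus K$. This contradicts the claim, so $F\cap D_j$ is just the arc. Pushing along $V_j$ towards its two ends, we arrange that $F\cap W_j=\Sigma\cap W_j$ for all $j$. Thus $F$ is the union of the bands of $\Sigma$ and a surface $F'$, with boundary $\partial\Sigma_0\cup\partial\Delta$, that misses the interiors of the $W_j$.

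Since $F'$ is incompressible, disk swaps would make it disjoint from a small sphere enclosing $\Delta$. So the component of $F'$ containing $\partial\Delta$ has no other boundary, and by maximality it is a disk. Let $F_0$ be the rest of $F'$. Then $\partial F_0=\partial\Sigma_0$, $\chi(F_0)=\chi(\Sigma_0)$, and $F_0$ misses $G$.

\smallskip
\emph{The surface $F_0$ is isotopic to $\Sigma_0$.} The surface $F_0$ is incompressible in the complement of $\partial\Sigma_0$, and it lies in the exterior of $G$. Disk swaps make it disjoint from the cocores of the $1$--handles, so we may assume that $F_0\subset\operatorname{int}H_0$.

The retraction $H_0\to\Sigma_0$ gives a map $F_0\to\Sigma_0$ that is the identity on the boundary. As $\Sigma_0$ is connected, computing the degree of this map on each component shows that $F_0$ is connected and that the degree is one. The map is therefore onto on fundamental groups. These are free of the same rank, so $\pi_1(F_0)\to\pi_1(H_0)$ is an isomorphism.

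Let $C$ be one of the collar annuli of $\Sigma^+\times\{0\}$. It runs from a component $k$ of $\partial\Sigma_0$ to $\partial H_0$. In the exterior of $k$, no arc of $F_0\cap C$ can reach $\partial H_0$, so $F_0$ and $C$ induce the same framing on $k$. After an isotopy and disk swaps, we may thus assume that $F_0\cap C$ consists of $k$ and curves parallel to $k$ in $C$.

Let $\ell$ be the one of these curves closest to $\partial H_0$. It is homotopic to $k$ in $H_0$, and hence in $F_0$. So either $\ell=k$, or $\ell$ cuts off a collar of $k$ in $F_0$. Replace this collar by the part of $C$ between $\ell$ and $\partial H_0$, and do the same for every $C$. The collars involved are disjoint because $\chi(F_0)<0$. We obtain a properly embedded incompressible surface in $\Sigma^+\times[-1,1]$ that is isotopic to $F_0$ and has boundary $\partial\Sigma^+\times\{0\}$. Such a surface is isotopic to $\Sigma^+\times\{0\}$ by \cite[Section 3]{Wa}. Hence $F_0$ is isotopic to $\Sigma_0$, and $F$ has the required form.
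\end{proof}

\section{Concluding remarks and questions}

In our Stein fillable examples, condition (4) fails because all three terms of Theorem~\ref{relation} are nonzero. This cannot happen when $\widehat{HF}$ has rank one in each spin$^c$ structure. Condition (4) could still fail there, if a replacement had the same invariant as $\xi$ without being isotopic to it.

\begin{quest}
Is every sharp link type in a Stein fillable L--space strongly quasipositive?
\end{quest}

The knots of Section~\ref{seifert} have essential tori in their exteriors, and we have made no attempt to keep their genus small. In the absence of Giroux torsion a counterexample cannot be fibered \cite{EV}, but we know of no other restriction.

\begin{quest}
Does the Stein fillable $T^3$ contain a sharp knot type that is not strongly quasipositive and is hyperbolic? Does it contain one of genus one?
\end{quest}

Finally, the hypothesis on $e(\xi)$ in Theorem~\ref{main} ensures that a ribbon has minimal genus among all Seifert surfaces of its boundary. Without it, a ribbon need only have minimal genus in its own homology class.

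\begin{quest}
Are the four statements of Theorem~\ref{main} equivalent in every closed tight contact three manifold?
\end{quest}

\end{document}
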